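\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theor}{Theorem}[section]
\newtheorem{Lem}[Theor]{Lemma}
\newtheorem{Prop}[Theor]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theor]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RRR}{\mathscr{R}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\rR}{\mathfrak{R}}
\newcommand{\Fpr}{F_P^{\rr}}
\newcommand{\Qpr}{Q_P^{\rr}}
\newcommand{\Fd}{\mathbf{F}}
\newcommand{\ps}[2]{\left\langle #1,#2\right\rangle}

\title{Regularized geometric quantiles:\\ a short proof through the closed unit ball}
\author{Claude}
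\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularized geometric quantiles, due to Konen and Stupfler, are multivariate location functionals that behave alike for discrete and continuous distributions. We give a short, self-contained proof of the six-part main theorem about them. The regularized distribution function extends to a continuous bijection of a closed ball, and this one fact gives existence, uniqueness, continuity and the behavior of extreme quantiles. The existence argument, repeated on a small ball, gives asymptotic normality, with no separate consistency proof and no M-estimation theorem. We also show that the parts on asymptotic normality and on stability in the regularizer are false as printed for certain degenerate distributions. We determine exactly when the first holds, and prove the second under a weaker condition than the original proof uses. The assumption that the regularizer has zero derivative at the origin is removed.
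\end{abstract}

\setcounter{tocdepth}{2}
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Background}

The geometric quantiles of \citet{Cha1996} attach a point of $\R^d$ to each vector of the open unit ball $\B^d$ through a convex minimization problem. \citet{Kol1997} studied them as the inverse of a monotone map, the geometric distribution function, and \citet{ChaCha2014} carried this view to Banach spaces. The homeomorphism property for a larger class of losses is treated in \citet{KonPai2022}, and extreme quantiles in \citet{GirStu2017} and \citet{PaiVir2021}. In this theory, atoms and distributions carried by a line need special care, because the kernel $y/\|y\|$ is discontinuous at the origin and constant along rays.

\citet{KS}, henceforth KS, remove both defects by changing the kernel. Let $\RRR$ be the class of non-decreasing $C^1$ maps $\rr:[0,\infty)\to[0,1]$ that are positive on $(0,\infty)$ and tend to $1$ at infinity. For $\rr\in\RRR$, put
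\[
\rR(y)=\int_0^{\|y\|}\rr(s)\,ds,
\qquad
K(y)=\rr(\|y\|)\frac{y}{\|y\|}\quad(y\ne0),
\qquad K(0)=0.
\]
Let $Z$ be a random vector in $\R^d$ with law $P$. For $\alpha\in[0,1]$ and $u$ in the unit sphere $\Sph$, put
\[
M_{\alpha,u}^{\rr,P}(x)=\E[\rR(x-Z)-\rR(Z)]-\ps{\alpha u}{x},
\qquad
\Fpr(x)=\E[K(x-Z)].
\]
No moment is needed, as $\rR$ is $1$-Lipschitz. A global minimizer of $M_{\alpha,u}^{\rr,P}$ is an \emph{$\rr$-quantile} of order $\alpha$ in direction $u$, and $\Fpr$ is the \emph{$\rr$-distribution function}.

\subsection{Contribution of this paper}

We give a short proof of the main result of KS, their Theorem 1.1. Its last two parts need a correction, and to state it we call $x\in\R^d$ a \emph{flat point} if
\begin{equation}\label{eq:flat}
P\text{ is carried by a line through }x
\quad\text{and}\quad
\rr'(\|x-Z\|)=0\text{ almost surely}.
\end{equation}
There is no flat point if $P$ is not carried by a line. There is none either if $\rr'>0$ on $(0,\infty)$ and $P$ is not a Dirac mass.

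\begin{Theor}\label{TheorMain}
Let $\rr\in\RRR$ be Lipschitz and strictly increasing, with $\rr(0)=0$. Let $P$ be any Borel probability measure on $\R^d$, and let $\alpha\in[0,1)$ and $u\in\Sph$.
\begin{enumerate}[label=(\roman*)]
\item $M_{\alpha,u}^{\rr,P}$ is $C^2$ and strictly convex, and has exactly one minimizer $q=\Qpr(\alpha u)$.
\item $M_{1,u}^{\rr,P}$ has no minimizer.
\item $\Qpr:\B^d\to\R^d$ and $\Fpr:\R^d\to\B^d$ are mutually inverse homeomorphisms.
\item If $v_k\in\B^d$ and $v_k\to u$, then $\|\Qpr(v_k)\|\to\infty$ and $\Qpr(v_k)/\|\Qpr(v_k)\|\to u$.
\item Let $P_n$ be the empirical measure of an i.i.d.\ sample $Z_1,\dots,Z_n$ from $P$, and set
\[
\hat q_n=Q_{P_n}^{\rr}(\alpha u),\qquad A=\E[\nabla^2\rR(q-Z)],\qquad B=\operatorname{Cov}(K(q-Z)).
\]
If $q$ is not flat, then $\sqrt n(\hat q_n-q)\to\NN(0,A^{-1}BA^{-1})$ in distribution. Convergence to a non-degenerate $\NN(0,\Sigma)$ holds if and only if $q$ is not flat and $B$ is invertible.
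\item Let $I\subset[0,1)$ be compact, and suppose that no $\Qpr(v)$ with $\|v\|\in I$ is flat. There is $C=C(\rr,I,P)$ such that, for all $\tilde\rr\in\RRR$ and $(\alpha,u)\in I\times\Sph$, every minimizer $\tilde q$ of $M_{\alpha,u}^{\tilde\rr,P}$ satisfies
\[
\|\Qpr(\alpha u)-\tilde q\|^2\le C\,(1+\|\tilde q\|)\int_0^\infty|\rr(s)-\tilde\rr(s)|\,ds.
\]
\end{enumerate}
\end{Theor}

KS also assume that $\rr'(0)=0$. Dropping this admits the regularizers $1-(1+s)^{-\beta}$ used in their figures. On the other hand, KS state (v), with a non-degenerate limit, and (vi) for every $P$. In that generality both statements are false; see Examples~\ref{ExB} and~\ref{ExFlat}. Part (v) above proves their assertion in every case where it is true, and the hypotheses of their Theorem 7.2, from which they draw it, already exclude flat points. Their proof of (vi), in Section A.7, uses that $\rr'>0$ on $(0,\infty)$ and that $P$ is not a Dirac mass, which excludes flat points too.

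\smallskip
The proof in KS is assembled from results that also allow $\rr(0)>0$, a case outside the theorem that we do not treat. For (i)--(iv), it uses a coercivity estimate, a study of equality in the convexity inequality, a computation of $\inf M_{1,u}^{\rr,P}$, a continuity argument taken from \citet{KonPai2022}, and two subsequence arguments for extremes. Here these parts are read off one homeomorphism of the closed ball (Section~\ref{sec:map}). For (v), KS prove empirical coercivity, then consistency through Theorem 10.8 of \citet{Roc1970}, then two expansions, and finally invoke Theorem 5.23 of \citet{vdV1998}, which rests on empirical process theory. Here we reuse the lemma that gives existence, and the only limit theorems needed are the law of large numbers and the central limit theorem for bounded variables (Section~\ref{sec:emp}). For (vi) we keep the idea of KS, which is to compare the two objectives, and replace their estimate of the Hessian by a compactness remark (Section~\ref{sec:stab}). Section~\ref{sec:univ}, independent of the rest, condenses the proof of their universality theorem. All proofs are in the appendix.

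\smallskip
The tools are classical. Inverting a strictly monotone distribution function is the approach of \citet{Kol1997} and of \citet[Theorem 3.1]{ChaCha2014}. The limit of $\Fpr$ at infinity appears in the proof of Proposition 6.1 of KS, where it identifies the direction of extreme quantiles. Our point is that, placed first and combined with the radial compactification of $\R^d$, it also does the rest of the work. Trapping a root inside a small sphere is an old device of likelihood theory; see \citet{AitSil1958}. That convexity makes a separate consistency proof unnecessary is the theme of \citet{HjoPol1993} and of earlier work cited there, although we do not need their lemma on uniform convergence of convex processes.

\section{The regularized kernel}\label{sec:kernel}

In Sections~\ref{sec:kernel}--\ref{sec:stab}, $\rr$ is as in Theorem~\ref{TheorMain}, with Lipschitz constant $L$, and $P$ is arbitrary. We abbreviate $F=\Fpr$, $Q=\Qpr$, $v=\alpha u$ and $M_v=M_{\alpha,u}^{\rr,P}$. Each property in the first lemma is checked on $K$ and then averaged over $Z$.

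\begin{Lem}\label{LemF}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item $\rR$ is $C^2$ on $\R^d$, with gradient $K$ and a Hessian $H$ whose eigenvalues lie in $[0,L]$. Hence $M_v$ is $C^2$, with gradient $F-v$ and Hessian $J(x)=\E[H(x-Z)]$.
\item $\ps{F(x)-F(y)}{x-y}>0$ whenever $x\ne y$, and likewise for $K$.
\item $\|F(x)\|<1$ for all $x$, and $F(x)-x/\|x\|\to0$ as $\|x\|\to\infty$.
\item For $e\in\Sph$, we have $J(x)e=0$ if and only if $Z\in x+\R e$ and $\rr'(\|x-Z\|)=0$ almost surely. Thus $J(x)$ is singular exactly at flat points.
\end{enumerate}
\end{Lem}

The second lemma is the gradient case of the classical acute angle principle. It will be used on a large ball for $P$, and on a small ball for $P_n$.

\begin{Lem}\label{LemTrap}
Let $x_0\in\R^d$ and $\rho>0$. If $\ps{F(x_0+h)-v}{h}>0$ whenever $\|h\|=\rho$, then $F(x)=v$ for some $x$ with $\|x-x_0\|<\rho$.
\end{Lem}

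\section{Mapping properties and extreme $\rr$-quantiles}\label{sec:map}

The map $T(y)=y/(1-\|y\|)$ is a homeomorphism from $\B^d$ onto $\R^d$. Through it, the points of $\Sph$ play the role of directions at infinity.

\begin{Theor}\label{TheorBall}
The map $\Phi$ equal to $F\circ T$ on $\B^d$, and to the identity on $\Sph$, is a homeomorphism of $\overline{\B^d}$ onto itself.
\end{Theor}

Parts (i) and (iii) of Theorem~\ref{TheorMain} describe $\Phi^{-1}$ in the interior of the ball. Part (ii) says that $\Phi$ sends no interior point to the boundary, and part (iv) is the continuity of $\Phi^{-1}$ at the boundary.

\section{Empirical $\rr$-quantiles}\label{sec:emp}

Since the results above apply to $P_n$, the estimator $\hat q_n$ is the only solution of $F_{P_n}^{\rr}(x)=v$. The next theorem uses the notation of Theorem~\ref{TheorMain}(v).

\begin{Theor}\label{TheorCLT}
If $q$ is not flat, then
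\[
\sqrt n(\hat q_n-q)=A^{-1}\sqrt n\,\big(v-F_{P_n}^{\rr}(q)\big)+o_{\rm P}(1)\stackrel{d}{\to}\NN(0,A^{-1}BA^{-1}).
\]
If $q$ is flat and $\sqrt n(\hat q_n-q)$ is bounded in probability, then $P$ is a Dirac mass.
\end{Theor}

For a Dirac mass, $\hat q_n=q$ almost surely. So a non-degenerate limit is impossible at a flat point, and Theorem~\ref{TheorMain}(v) follows.

\begin{Example}\label{ExB}
If $P$ is carried by at most $d$ points, then $K(q-Z)$ takes at most $d$ values, so $B$ is singular. For instance, the limit is degenerate for the uniform law on the vertices of a triangle in $\R^3$, whatever $\rr$, $\alpha$ and $u$ are.

By contrast, $B$ is invertible whenever $P$ is not singular with respect to Lebesgue measure. Indeed, if $Be=0$ with $e\in\Sph$, then $P$ is carried by a level set of $z\mapsto\ps{K(q-z)}{e}$. By Lemma~\ref{LemF}(b), this closed set meets each line parallel to $e$ at most once, so it is Lebesgue-null.
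\end{Example}

\section{Dependence on the regularizer}\label{sec:stab}

Let $\tilde\rr\in\RRR$, let $\tilde q$ minimize $M_{\alpha,u}^{\tilde\rr,P}$, and put $\delta=\int_0^\infty|\rr(s)-\tilde\rr(s)|\,ds$. The following bounds hold whether or not there are flat points.

\begin{Prop}\label{PropStab}
With $q=Q(v)$, we have
\[
\frac{1}{2L}\|F(\tilde q)-v\|^2\le M_v(\tilde q)-M_v(q)\le\delta.
\]
\end{Prop}

Theorem~\ref{TheorMain}(vi) follows from the second inequality and Taylor's formula. The first inequality shows that a version of (vi) holds for every $P$, if distances are measured after applying $F$. For the quantiles themselves, the hypothesis on flat points cannot be dropped.

\begin{Example}\label{ExFlat}
Let $d=1$ and $u=1$, let $P$ be uniform on $\{-1,0\}$, and take
\[
\rr(s)=\frac13\int_0^s w(w-1)^2e^{-w}\,dw.
\]
This regularizer meets all the assumptions of Theorem 1.1 of KS. As $\rr'(0)=\rr'(1)=0$, the point $0=Q(\rr(1)/2)$ is flat. By Theorem~\ref{TheorCLT}, $\sqrt n(\hat q_n-q)$ has no limit in distribution when $\alpha=\rr(1)/2$.

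Now take $I=[0,1/2]$. For small $t>0$, let
\[
a=\rr(t)+\rr(1+t)-\rr(1)\sim\frac{t^2}{6},
\qquad
\alpha=F(t)=\frac{\rr(1)+a}{2}\in I,
\qquad
\tilde\rr=\rr+\frac{(2a-\rr)_+^2}{4a}.
\]
The map $w\mapsto w+(2a-w)_+^2/(4a)$ is $C^1$ and non-decreasing on $[0,1]$, equals $a$ at $0$, and is the identity on $[2a,1]$. Hence $\tilde\rr\in\RRR$, $\tilde\rr(0)=a$ and $\tilde\rr(1)=\rr(1)$. The convex function $M_{\alpha,1}^{\tilde\rr,P}$ has left and right derivatives $-a$ and $0$ at the origin, so $\tilde q=0$ minimizes it. Thus $|Q(\alpha)-\tilde q|^2=t^2$, whereas $\delta\le a\,\rr^{-1}(2a)=O(t^3)$, because $\rr(s)\sim s^2/6$ as $s\to0$. No constant depending only on $(\rr,I,P,\|\tilde q\|)$ bounds the ratio.
\end{Example}

\section{Universality of $\rr$-distribution functions}\label{sec:univ}

Theorem 2.5 of KS explains the form of $\Fpr$. We follow the route of their proof in condensed form, and add an average over the orthogonal group to dispose of null sets. Let $V$ be a dense linear subspace of $L^1(\R^d)$, stable under absolute values, translations and orthogonal maps. Let $\mathcal P$ be the set of all probability measures with a density in $V$.

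\begin{Theor}\label{TheorUniv}
Let $P\mapsto\Fd_P$ assign a map $\R^d\to\overline{\B^d}$ to each $P\in\mathcal P$, and preserve convex combinations. Suppose that $\Fd_{P'}(Ux+b)=U\Fd_P(x)$ whenever $U$ is orthogonal, $b\in\R^d$, and $P'$ is the law of $UZ+b$. Then $\Fd_P=\Fpr$ for all $P\in\mathcal P$, for some Borel map $\rr:(0,\infty)\to[-1,1]$. This formula extends $\Fd$ linearly to all probability measures.
\end{Theor}

Step 2 of the proof in KS also uses that $\mathcal P$ contains \emph{all} the densities in $V$, although their Assumption 2.1 does not require it. Some such condition is needed. On the densities bounded by $1$, which span $L^1\cap L^\infty$, an essentially unbounded $\rr$ with $\int|\rr(\|x\|)|\,dx\le1$ gives a counterexample.

\appendix

\section{Proofs}

\subsection{Proofs for Section~\ref{sec:kernel}}

\begin{proof}[Proof of Lemma~\ref{LemF}]
(a) At $y\ne0$, the gradient of $\rR$ is $K(y)$. Its Hessian $H(y)$ has eigenvalue $\rr'(\|y\|)$ on $\R y$ and eigenvalue $\rr(\|y\|)/\|y\|$ on $y^\perp$. Both lie in $[0,L]$ and tend to $\rr'(0)$ as $y\to0$. Near the origin, $\rR(y)=o(\|y\|)$ and $K(y)=\rr'(0)y+o(\|y\|)$. So $\rR$ is $C^2$, with $H(0)=\rr'(0){\rm I}_d$. As $K$ and $H$ are bounded and continuous, we may differentiate twice under the expectation, and $J$ is continuous.

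(b) Write $x=se$ and $y=tf$, with $s,t\ge0$ and $e,f\in\Sph$. Then
\[
\ps{K(x)-K(y)}{x-y}=\big(\rr(s)-\rr(t)\big)(s-t)+\big(t\,\rr(s)+s\,\rr(t)\big)\big(1-\ps ef\big).
\]
Both terms are non-negative. The first is positive if $s\neq t$, and the second is positive if $s=t$ and $x\ne y$. Apply this to $x-Z$ and $y-Z$, and take expectations.

(c) As $\rr$ increases strictly to $1$, we have $\|F(x)\|\le\E[\rr(\|x-Z\|)]<1$. For each fixed $z$, we have $K(x-z)-x/\|x\|\to0$ as $\|x\|\to\infty$, and bounded convergence gives the limit.

(d) All matrices involved are positive semi-definite, so $J(x)e=0$ if and only if $H(x-Z)e=0$ almost surely. Since $\rr(s)/s>0$ for $s>0$, the description of $H$ in (a) shows that $H(y)e=0$ if and only if $y\in\R e$ and $\rr'(\|y\|)=0$. This includes the case $y=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemTrap}]
Minimize $M_v$ over the closed ball with center $x_0$ and radius $\rho$. The outward derivative is positive at each boundary point, so the minimum is attained in the interior. The gradient $F-v$ vanishes there.
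\end{proof}

\subsection{Proofs for Section~\ref{sec:map}}

\begin{proof}[Proof of Theorem~\ref{TheorBall}]
By Lemma~\ref{LemF}, $F$ is a continuous injection of $\R^d$ into $\B^d$. For $v\in\B^d$, part (c) of that lemma gives
\[
\ps{F(x)-v}{x/\|x\|}\ge1-\|v\|-o(1)\qquad\text{as }\|x\|\to\infty.
\]
Lemma~\ref{LemTrap}, on a large ball centered at $0$, shows that $F$ takes the value $v$. So $\Phi$ is a bijection of $\overline{\B^d}$. If $y_k\in\B^d$ tends to $u\in\Sph$, then $\|T(y_k)\|\to\infty$ and $T(y_k)/\|T(y_k)\|\to u$, so $\Phi(y_k)\to u$ by (c) again. Thus $\Phi$ is a continuous bijection of a compact metric space, and hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheorMain}(i)--(iv)]
By Lemma~\ref{LemF}(a)--(b), $M_v$ is $C^2$ and its derivative along any line is strictly increasing. So it is strictly convex, and its minimizers are the solutions of $F(x)=v$. By Theorem~\ref{TheorBall}, there is no solution if $\|v\|=1$. If $\|v\|<1$ there is exactly one, namely $Q(v)=T(\Phi^{-1}(v))$. This proves (i)--(iii). In (iv), the points $y_k=\Phi^{-1}(v_k)$ tend to $\Phi^{-1}(u)=u$. So the norm of $Q(v_k)=T(y_k)$ tends to infinity and its direction tends to $u$.
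\end{proof}

\subsection{Proofs for Section~\ref{sec:emp}}

\begin{proof}[Proof of Theorem~\ref{TheorCLT}]
Write $F_n=F_{P_n}^{\rr}$, $h_n=\hat q_n-q$, $w_n=v-F_n(q)$ and $\rho_n=n^{-1/4}$. The estimator is measurable, since $\{\hat q_n\in S\}=\{\inf_S\|F_n-v\|=0\}$ for compact $S$. As $\E[K(q-Z)]=v$, the central limit theorem gives $\sqrt n\,w_n\to\NN(0,B)$.

\smallskip
\noindent\emph{Step 1. Linearization.} On the ball $\|x-q\|\le\rho_n$, the Jacobian of $F_n$ differs from $A$, in operator norm, by at most
\[
\Delta_n=\Big\|\frac1n\sum_{i=1}^nH(q-Z_i)-A\Big\|+\frac1n\sum_{i=1}^n\sup_{\|h\|\le\rho_n}\|H(q+h-Z_i)-H(q-Z_i)\|.
\]
The first term tends to $0$ by the law of large numbers. The expectation of the second tends to $0$ by bounded convergence, as $H$ is bounded and continuous. So $\Delta_n=o_{\rm P}(1)$, and the mean value inequality gives
\begin{equation}\label{eq:lin}
\|F_n(q+h)-v-(Ah-w_n)\|\le\Delta_n\|h\|\qquad\text{for }\|h\|\le\rho_n.
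\end{equation}
Since $F_n(q+h_n)=v$, it follows that
\begin{equation}\label{eq:root}
\|Ah_n-w_n\|\le\Delta_n\|h_n\|\qquad\text{whenever }\|h_n\|\le\rho_n.
\end{equation}

\noindent\emph{Step 2. The case where $q$ is not flat.} The least eigenvalue $\lambda$ of $A=J(q)$ is positive by Lemma~\ref{LemF}(d). By \eqref{eq:lin},
\[
\inf_{\|h\|=\rho_n}\ps{F_n(q+h)-v}{h}\ge\rho_n^2\big(\lambda-\Delta_n-\|w_n\|/\rho_n\big)=\rho_n^2\big(\lambda-o_{\rm P}(1)\big).
\]
Apply Lemma~\ref{LemTrap} to $P_n$. As $\hat q_n$ is the only solution of $F_n(x)=v$, we get $\|h_n\|<\rho_n$ with probability tending to one. On that event, \eqref{eq:root} gives $(\lambda-\Delta_n)\|h_n\|\le\|w_n\|$, so $\sqrt n\,h_n$ is bounded in probability. Using \eqref{eq:root} again, $\sqrt n\,h_n=A^{-1}\sqrt n\,w_n+o_{\rm P}(1)$, which is the first claim.

\smallskip
\noindent\emph{Step 3. The converse.} Suppose that $Ae=0$ for some $e\in\Sph$, and that $\sqrt n\,h_n$ is bounded in probability. Then \eqref{eq:root} applies with probability tending to one and gives $\sqrt n\ps{w_n}{e}=o_{\rm P}(1)$. Hence $\ps{Be}{e}=0$, that is, $\ps{K(q-Z)}{e}$ is almost surely constant. By Lemma~\ref{LemF}(d), $Z$ lies almost surely on the line $q+\R e$. On that line, $z\mapsto\ps{K(q-z)}{e}$ is injective by Lemma~\ref{LemF}(b). So $Z$ is almost surely constant.
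\end{proof}

\subsection{Proofs for Section~\ref{sec:stab}}

\begin{proof}[Proof of Proposition~\ref{PropStab}]
Let $\tilde M_v=M_{\alpha,u}^{\tilde\rr,P}$. Adding the non-negative quantity $\tilde M_v(q)-\tilde M_v(\tilde q)$ gives
\[
M_v(\tilde q)-M_v(q)\le(M_v-\tilde M_v)(\tilde q)-(M_v-\tilde M_v)(q)
=\E\bigg[\int_{\|q-Z\|}^{\|\tilde q-Z\|}\big(\rr(s)-\tilde\rr(s)\big)\,ds\bigg]\le\delta.
\]
For the other inequality, let $g=F(\tilde q)-v=\nabla M_v(\tilde q)$. Since $\|J\|\le L$, Taylor's formula gives $M_v(q)\le M_v(\tilde q-g/L)\le M_v(\tilde q)-\|g\|^2/(2L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheorMain}(vi)]
The set $S=\{Q(v):\|v\|\in I\}$ is compact by (iii), and $J$ is positive definite on $S$ by Lemma~\ref{LemF}(d). As $J$ is continuous, there are $\eta,\lambda>0$, depending only on $(\rr,I,P)$, such that the least eigenvalue of $J(x)$ is at least $\lambda$ whenever $x$ is within distance $\eta$ of $S$. Write $\tilde q=q+te$, with $t\ge0$ and $e\in\Sph$. Since $\nabla M_v(q)=0$ and $J$ is positive semi-definite everywhere, Proposition~\ref{PropStab} gives
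\[
\delta\ge M_v(\tilde q)-M_v(q)=\int_0^t(t-s)\ps{J(q+se)e}{e}\,ds\ge\frac\lambda2\,t\min(t,\eta).
\]
Hence $t^2\le(2/\lambda)(1+t/\eta)\,\delta$. Bounding $t$ on the right by $\|\tilde q\|+\max_{x\in S}\|x\|$ completes the proof.
\end{proof}

\subsection{Proofs for Section~\ref{sec:univ}}

\begin{proof}[Proof of Theorem~\ref{TheorUniv}]
For $c\ge0$ and a density $g\in V$, set $\Lambda(cg)=c\,\Fd_{g\,dx}(0)$. As $\Fd$ preserves convex combinations, $\Lambda$ is additive and positively homogeneous on the non-negative elements of $V$. It therefore extends linearly to $V$ by taking differences, and $\|\Lambda h\|\le\|h^+\|_{L^1}+\|h^-\|_{L^1}=\|h\|_{L^1}$. By density and the duality $(L^1)^*=L^\infty$, there is a bounded Borel map $G:\R^d\to\R^d$ with $\Fd_P(0)=\int G\,dP$ for all $P\in\mathcal P$. Testing against a countable dense set of unit vectors shows that we may take $\|G\|\le1$.

By orthogonal equivariance, each map $U^TG(U\,\cdot)$ has the same property. By Fubini's theorem, we may replace $G$ by the Haar average of these maps over the orthogonal group. Then $G(Uz)=UG(z)$ for all $U$ and all $z$. Choosing $U$ equal to ${\rm I}_d$ on $\R z$ and to $-{\rm I}_d$ on $z^\perp$ shows that $G(z)\in\R z$. Hence $G(0)=0$ and $G(z)=-\rr(\|z\|)z/\|z\|$ for $z\ne0$, where $\rr(s)=-\ps{G(se)}{e}$ for any fixed $e\in\Sph$. Finally, translation equivariance gives $\Fd_P(x)=\E[G(Z-x)]=\Fpr(x)$.
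\end{proof}

\end{document}
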